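# L^p-convergence of Biggins martingales in branching Lévy processes: large exponents and complex parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iksanov and Mallein characterised the $L^p$-convergence of the Biggins martingale of a branching Lévy process for real parameters and $1\le p\le2$. We extend their criterion to every $p>1$, and then treat complex parameters. For these we give a necessary and sufficient condition for $L^1$-convergence with no moment assumption. It also holds for branching random walks, where the question was posed by Iksanov, Liang and Liu. We characterise $L^p$-convergence for all $p>1$ except at most two critical exponents, which we settle under an $x\log x$-type condition.

## 1. Setting and results

### 1.1 The models

**Continuous time.** Let $X$ be a branching Lévy process with characteristics $(\sigma^2,\mathfrak a,\Pi)$, as in [10]. Here $\Pi$ is a $\sigma$-finite measure on nonincreasing sequences $\mathbf x=(x_i)$ in $[-\infty,\infty)$ tending to $-\infty$. For a fixed $\theta>0$,
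$$\int\Big(x_1^2\wedge1+e^{\theta x_1}1_{\{x_1>1\}}+\sum_{i\ge2}e^{\theta x_i}\Big)\Pi(d\mathbf x)<\infty .\tag{1}$$
Each individual is driven by its own Brownian motion and its own Poisson measure of intensity $dt\otimes\Pi$. It moves as a Lévy process with jumps $x_1$, and at each atom it has children displaced by $x_2,x_3,\dots$. Put
$$e_z(\mathbf x)=\sum_ie^{zx_i},\qquad \kappa(z)=\tfrac12\sigma^2z^2+\mathfrak az+\int\big(e_z-1-zx_11_{\{|x_1|\le1\}}\big)\,d\Pi .$$
For $\operatorname{Re}z=\theta$, the Biggins martingale is $W_t=W_t(z)=\sum_ue^{zX_t(u)-t\kappa(z)}$, the sum being over individuals alive at time $t$.

**Discrete time.** Let $T=(T_i)_{i\ge1}$ be complex random weights with $\mathbb E\sum|T_i|<\infty$ and $\mathbb E\sum T_i=1$. Attach independent copies $T(u)$ to the vertices of the Ulam–Harris tree. Set $L_\varnothing=1$, $L_{ui}=L_uT_i(u)$ and $W_n=\sum_{|u|=n}L_u$. This covers branching random walks with complex parameter. It also covers the continuous model at integer times, its *skeleton*, where the $T_i$ are the summands of $W_1(z)$.

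**Common notation.** We always assume that $\mathbb E\,\#\{i:T_i\ne0\}>1$ and $W\not\equiv1$. Write
$$\ell_u=|L_u|,\qquad m(s)=\mathbb E\sum|T_i|^s,\qquad \mu(s)=\mathbb E\sum|T_i|^s\log|T_i|,$$
using $\mu(s)$ only when $s>1$ and $m(s)<\infty$. In continuous time $m(s)=\exp(\kappa(s\theta)-s\operatorname{Re}\kappa(z))\le\infty$ for $s\ge1$. If $m(1)=1$ the weights are nonnegative, so the properly complex case is $m(1)>1$.

In discrete time, let $\nu$ be the law of $W_1-1$ and let $\gamma=0$. In continuous time, let $\nu$ be the image of $\Pi$ under $e_z-1$ and let $\gamma=\sigma^2|z|^2$. In both cases $\int(|w|\wedge|w|^2)\nu(dw)<\infty$. Put
$$\varphi(x)=\gamma x^2+\int(1\wedge x^2|w|^2)\,\nu(dw),\qquad \nu_p=\int_{|w|>1}|w|^p\,\nu(dw).$$

### 1.2 Known results

**Real parameters.** For $1<p\le2$, Iksanov and Mallein [10, Theorem 4.1], improving on [4], proved that $W(\theta)$ converges in $L^p$ if and only if
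$$\kappa(p\theta)<p\kappa(\theta)\quad\text{and}\quad\int\sum_ie^{\theta x_i}\big(e_\theta-e^{\theta x_i}\big)^{p-1}1_{\{e_\theta-e^{\theta x_i}>e\}}\,d\Pi<\infty.\tag{2}$$
They also settled $p=1$. Ren, Song and Zhang [15] treat all $p>1$, but only for processes with a first branching time. In discrete time, for nonnegative weights and $p>1$ ([13, Theorem 2.1], [2, Theorem 3.1]),
$$W\text{ converges in }L^p\iff m(p)<1\text{ and }W_1\in L^p.\tag{3}$$

**Complex parameters.** The general results concern branching random walks. Biggins [5] gave sufficient conditions. For $p\ge2$ and $m(1)>1$, Iksanov, Liang and Liu [9, Theorem 3.7] proved
$$W\text{ converges in }L^p\iff m(2)\vee m(p)<1,\quad W_1\in L^p,\quad \textstyle\sum|T_i|^2\in L^{p/2}.\tag{4}$$
For $1<p<2$ their criteria require $W_1$ to have finite variance or a tail of exact power order. They describe necessary and sufficient conditions for $L^1$-convergence as a major open problem.

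Kolesko and Meiners [12] proved $L^p$-convergence for all $p<\alpha$ when $\alpha\in(1,2)$, $m(\alpha)=1$, $\mu(\alpha)\le0$ and $\mathbb E|W_1|^\alpha\log_+^{2+\varepsilon}|W_1|<\infty$. Under additional assumptions, a nontrivial limit is known to force $L^p$-convergence for $p<\alpha$, and convergence is known to fail when $\alpha=2$ [11, 12, 14].

### 1.3 New results

**Theorem 1 (real parameter).** *For every branching Lévy process satisfying (1) and every $p>1$, the following are equivalent:*

1. *$W(\theta)$ converges in $L^p$;*
2. *$\kappa(p\theta)<p\kappa(\theta)$ and $\int e_\theta^p1_{\{e_\theta>2\}}\,d\Pi<\infty$;*
3. *condition (2) holds.*

**Theorem 2 (complex parameter, $p\ge2$).** *In continuous time, let $m(1)>1$ and $p\ge2$. Then $W(z)$ converges in $L^p$ if and only if*
$$m(2)\vee m(p)<1,\qquad\nu_p<\infty,\qquad\int e_{2\theta}^{p/2}1_{\{e_{2\theta}>2\}}\,d\Pi<\infty .$$

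The principal result concerns $1\le p<2$ and $m(1)>1$. Define
$$\alpha=\inf\{s\in[1,2]:m(s)\le1\},\qquad\inf\emptyset=\infty.$$
If $\alpha\le2$, Fatou's lemma and convexity give $\alpha>1$, $m(\alpha)=1$ and $\mu(\alpha)\le0$.

Let $\mathcal C$ be the class of nondecreasing $h:[0,\infty)\to[0,1]$ such that $h(0+)=0$, $h>0$ on $(0,\infty)$, and $h(x)/x^3$ is nonincreasing. Put
$$\mathcal Th(x)=1-\mathbb E\prod_i\big(1-h(x|T_i|)\big).$$
When $\alpha\le2$, Lemma 9 provides $v\in\mathcal C$ with $\mathcal Tv=v$. Fix any such $v$. If the smoothing transform with weights $|T_i|^\alpha$ has a nontrivial fixed point $W^*\ge0$ (see [1]), one may take $v(x)=1-\mathbb Ee^{-x^\alpha W^*}$. By telescoping,
$$KF(x)=\frac1{v(x)}\mathbb E\sum_iF(x|T_i|)\,v(x|T_i|)\prod_{j<i}\big(1-v(x|T_j|)\big)$$
is a Markov kernel on $(0,\infty)$. Let $\mathcal G=\sum_{n\ge0}K^n(1,\cdot)$. Both $v$ and $\mathcal G$ depend only on the moduli of the weights.

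For $p>1$ with $m(p)=1$, put $k=2$ if $\mu(p)=0$ and $k=1$ otherwise. Condition $(H_p)$ is:

- in discrete time, $\mathbb E\,Q\log_+^kQ<\infty$, where $Q=\sum|T_i|^p$;
- in continuous time, $\int e_{p\theta}\log^k(e_{p\theta})1_{\{e_{p\theta}>2\}}\,d\Pi<\infty$.

**Theorem 3 (complex parameter, $1\le p<2$).** *In either model let $m(1)>1$. If $\alpha=\infty$, then $W$ is unbounded in $L^1$. Suppose $\alpha\le2$.*

**(a)** *The following are equivalent: $W$ is bounded in $L^1$; $W$ converges in $L^1$; $W$ converges in $L^p$ for every $p\in[1,\alpha)$; and*
$$\int_{(0,1]}\frac{\varphi(x)}{v(x)}\,\mathcal G(dx)<\infty.\tag{5}$$
*If $\mu(\alpha)<0$, then $\mathcal G(dx)$ may be replaced by $dx/x$.*

**(b)** *The condition "$\alpha<2$ and $\nu_\alpha<\infty$" is sufficient for the properties in (a). Under $(H_\alpha)$ it is also necessary.*

**(c)** *If $\alpha<p<2$ and $m(p)\ne1$, then $W$ converges in $L^p$ if and only if $m(p)<1$ and $\nu_p<\infty$.*

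**(d)** *If $\alpha\le p<2$ and $m(p)=1$, the condition*
$$\mu(p)<0\quad\text{and}\quad\int_{|w|>1}|w|^p\log|w|\,\nu(dw)<\infty$$
*is sufficient for $L^p$-convergence. Under $(H_p)$ it is also necessary.*

Part (a) answers the $L^1$ question of [9]. The function $v$ carries the Seneta–Heyde correction and has no closed form in general. Part (b) removes the factor $\log^{2+\varepsilon}$ from [12] and shows that the resulting condition is exact under $(H_\alpha)$.

One case remains without a criterion of this kind: $p\in(1,2)$ is one of the at most two roots of $m(p)=1$, and $(H_p)$ fails. There we have only the sufficient condition in (d) and the implicit criterion of Proposition 5.

*Remark.* For a purely imaginary parameter in the critical case without $x\log x$, the arXiv version of [9, Theorem 3.1] states a series test that depends on $p<\alpha$. By (a) the answer does not depend on such $p$, so that test is in general only sufficient. The auxiliary weights in its necessity proof are not summable in the critical case. We do not use that theorem.

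The square function approach follows [9], the barrier argument follows [12], and multiplicative martingales are used as in [1, 6]. Tree sums like $A$ below are studied in [3]. Critical moment conditions for a different functional, sums along paths, appear in [17].

Throughout, $c,C$ denote positive finite constants that may change, and $\asymp$ means comparability up to such constants.

## 2. Reduction to a sum over the tree

The function $\varphi$ is nondecreasing, and $\varphi(x)/x^2$ is nonincreasing. By Fubini's theorem, for $1\le p<2$ and $k\ge0$,
$$\int_0^1\varphi(x)\frac{\log^k(e/x)}{x^{p+1}}\,dx<\infty\iff\int_{|w|>1}|w|^p\log^k(e|w|)\,\nu(dw)<\infty.\tag{6}$$

We use the following standard inequalities for martingales with $M_0=0$ (see [7] for the discrete forms). In (B3), $G$ is convex and increasing, with $G(0)=0$ and $G(2y)\le CG(y)$.

- **(B1)** $\mathbb E|M_t|^p\asymp\mathbb E[M]_t^{p/2}$ for $p>1$.
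- **(B2)** $y\,\mathbb P([M]_t^{1/2}>y)\le C\,\mathbb E|M_t|$.
- **(B3)** $\mathbb EG(|M_t|)\le C\,\mathbb EG([M]_t^{1/2})$.
- **(B4)** $\mathbb E|M_t|^p\le C\,\mathbb E\langle M\rangle_t^{p/2}+C\,\mathbb E\sum_{s\le t}|\Delta M_s|^p$ for $p\ge2$.

### 2.1 The square function

Number the countably many potential individuals $j=1,2,\dots$ so that parents precede children.

In discrete time these are vertices $u_j$. Put
$$I_j(t)=L_{u_j}\Big(\sum_iT_i(u_j)-1\Big)1_{\{|u_j|<t\}},\qquad R_t=\sum_j|I_j(t)|^2.$$
Then $W_t-1=\sum_jI_j(t)$, and the series converges absolutely in $L^1$.

In continuous time, let $B^j,N^j$ be the noises of $j$, indexed by absolute time. Let $(\mathcal F_t)$ be the usual filtration of all the noises, and let $b_j\le\infty$ be the birth time of $j$. Put $L_j(t)=e^{zX_t(j)-t\kappa(z)}$ while $j$ is alive, and $L_j(t)=0$ otherwise. With $\widetilde N^j$ the compensated measure, define the centred Lévy process
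$$\Lambda^j_t=z\sigma B^j_t+\int_0^t\!\!\int(e_z(\mathbf x)-1)\,\widetilde N^j(ds,d\mathbf x).$$
Itô's formula and the definition of $\kappa$ give
$$I_j(t):=\int_0^tL_j(s-)\,d\Lambda_s^j=L_j(t)-L_j(b_j)1_{\{b_j\le t\}}+\sum_{i\text{ child of }j}L_i(b_i)1_{\{b_i\le t\}}.$$
We have $\sum_j\mathbb E|L_j(t)|=m(1)^t$, and $\mathbb E|L_j(t)|\ge c_t\,\mathbb E[|L_j(b_j)|;b_j\le t]$ by the Markov property. So all terms are absolutely summable in $L^1$, and telescoping again gives $W_t-1=\sum_jI_j(t)$.

Each $I_j$ is a true martingale, because $\mathbb E\sup_{s\le t}|L_j(s)|<\infty$ (by [16, Theorem 25.18]) and $\int(|w|\wedge|w|^2)d\nu<\infty$. Independence of the noises gives $[I_i,I_j]=0$ for $i\ne j$. Put
$$R_t=\sum_j[I_j]_t=\gamma\int_0^t\sum_j|L_j(s)|^2ds+\sum_j\int_0^t\!\!\int|L_j(s-)|^2|e_z-1|^2\,dN^j .$$

In both models, for fixed $t$, the partial sums $\sum_{j\le n}I_j(t)$ form a martingale in $n$, closed by $W_t-1$. Apply (B1)–(B3) to these partial sums, viewed as martingales in $n$ in discrete time and in $t$ in continuous time. Letting $n\to\infty$ shows that **(B1)–(B3) hold with $W_t-1$ and $R_t$ in place of $M_t$ and $[M]_t$**. In particular, $W\not\equiv1$ implies $\varphi>0$ on $(0,\infty)$.

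### 2.2 Comparison with a tree sum

Part (ii) of the next lemma is a quantitative form of the argument behind Jeulin's lemma.

**Lemma 4.** *(i) Let $B,B'$ be adapted increasing càdlàg processes starting from $0$, with jumps at most $1$. Suppose $\mathbb EB_\tau=\mathbb EB'_\tau$ for all stopping times $\tau\le\infty$. Then $\mathbb E[1\wedge B_\infty]\le3\,\mathbb E[1\wedge B'_\infty]$.*

*(ii) Let $F,F'\ge0$ be measurable processes on an interval, with $F$ adapted. Suppose $\mathbb P(F'_t\ge cF_t\mid\mathcal F_t)\ge c$ for all $t$, where $0<c\le1$. Then $\mathbb E[1\wedge\int F]\le2c^{-2}\,\mathbb E[1\wedge\int F']$.*

*Proof.* (i) Let $\tau=\inf\{t:B'_t\ge1\}$. Then $\mathbb E[1\wedge B_\infty]\le\mathbb P(\tau<\infty)+\mathbb EB'_\tau$, and $B'_\tau\le2(1\wedge B'_\infty)$.

(ii) Let $E=\{\int F'\le1\}$ and $q_t=\mathbb P(E^c\mid\mathcal F_t)$. On $\{q_t\le c/2\}$ we have $\mathbb E[F'_t1_E\mid\mathcal F_t]\ge c^2F_t/2$. Hence
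$$\mathbb E\int F_t1_{\{q_t\le c/2\}}dt\le2c^{-2}\,\mathbb E\Big[1_E\int F'\Big].$$
Add Doob's bound $\mathbb P(\sup q_t>c/2)\le2c^{-1}\mathbb P(E^c)$. ∎

Summing over all vertices of the discrete model or of the skeleton, define
$$A(x)=\sum_u\varphi(x\ell_u),\qquad U(x)=1-\mathbb Ee^{-A(x)}.$$

**Proposition 5.** *For $1<p<2$, $W$ converges in $L^p$ if and only if $\int_0^1U(x)x^{-p-1}dx<\infty$. If $W$ is bounded in $L^1$, then $U(x)\le Cx$. In continuous time, moreover,*
$$\mathbb E[1\wedge x^2R_1]\le C\,\mathbb E\sum_i\big(1\wedge\varphi(x|T_i|)\big).\tag{7}$$

*Proof.* We show that
$$U(x)\asymp\mathbb E[1\wedge A(x)]\asymp\mathbb E[1\wedge x^2R_\infty].$$
The first two assertions then follow from (B1) and (B2). The first comparison is clear.

Truncating each jump of $x^2R$ at $1$ does not change $1\wedge x^2R$. In discrete time, with one jump per vertex, the truncated sum has total compensator $A(x)$. So Lemma 4(i), used in both directions, gives the second comparison.

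In continuous time put $\Phi_t=\sum_j\varphi(x|L_j(t)|)$. This is a.s. finite since $\varphi(y)\le C(y+y^2)$. The same argument, applied to $j\le n$ and followed by $n\to\infty$, gives
$$\mathbb E[1\wedge x^2R_t]\asymp\mathbb E\Big[1\wedge\int_0^t\Phi_s\,ds\Big],\qquad t\le\infty.$$
Choose $\delta\in(0,1)$ with $\mathbb P(\inf_{s\le1}|L_1(s)|\ge\delta)\ge\delta$. For $s\le t\le s+1$,
$$\Phi_t\ge\delta^2\sum_j\varphi(x|L_j(s)|)1_{\{|L_j(t)|\ge\delta|L_j(s)|\}}.$$
The last sum is at most $\Phi_s$, and its conditional mean given $\mathcal F_s$ is at least $\delta\Phi_s$. Hence $\mathbb P(\Phi_t\ge c\Phi_s\mid\mathcal F_s)\ge c$ with $c=\delta^3/2$.

Apply Lemma 4(ii) to the pair $(\Phi_s,\Phi_{\lceil s\rceil})$, and to the pair $(\Phi_{\lfloor s\rfloor},\Phi_s)$ with filtration $(\mathcal F_{\lfloor s\rfloor})$. Since $A(x)=\sum_{n\ge0}\Phi_n$, the second comparison follows. The first pair, restricted to $(0,1]$, gives (7). ∎

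## 3. Proofs of Theorems 1 and 2

**Lemma 6.** *In continuous time the following hold.*

*(i) If $p>1$ and $W_1\in L^p$, then $\nu_p<\infty$.*

*(ii) Let $G(y)=y^p\log^k(e+y)$, where either $1<p<2$ and $k=0$, or $p=1$ and $k\in\{1,2\}$. If $\int_{|w|>1}G(|w|)\,d\nu<\infty$ and $\mathbb E\sum G(|T_i|)<\infty$, then $\mathbb EG(|W_1|)<\infty$.*

*(iii) If $p\ge2$, $\kappa(p\theta)<\infty$, $\nu_p<\infty$ and $W_1(2\theta)\in L^{p/2}$, then $W_1\in L^p$.*

*Proof.* (i) We may assume $\nu(|w|>1)>0$. Let $\tau$ be the first time at which $N^1$ has an atom with $|e_z-1|>1$, and let $w$ be the value of $e_z-1$ there. Then $w$ is independent of $(\tau,L_1(\tau-))$, and
$$R_1\ge|L_1(\tau-)|^2|w|^21_{\{\tau\le1\}}.$$
Since $\mathbb P(\tau\le1,L_1(\tau-)\ne0)>0$, (B1) gives $\mathbb E|w|^p<\infty$.

(ii) Let $\omega(dx)=x^{-p-1}\log^k(e/x)\,dx$ on $(0,1]$. Then
$$G(y)\le C+C\int(1\wedge x^2y^2)\,\omega(dx),\qquad\int\big(1\wedge\varphi(xy)\big)\,\omega(dx)\le CG(y).$$
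For the second bound, substitute $r=xy$ and use (6) together with $\log(ey/r)\le(1+\log_+y)(1+\log_+(1/r))$. By (7), $\mathbb EG(R_1^{1/2})<\infty$. Now apply (B3).

(iii) Both $\int|w|^2d\nu$ and $\int|w|^pd\nu$ are finite. Apply (B4) to the partial sums and use Fatou's lemma:
$$\mathbb E|W_1-1|^p\le C\,\mathbb E\Big(\int_0^1m(2)^sW_s(2\theta)\,ds\Big)^{p/2}+C\int_0^1m(p)^s\,ds.$$
This is finite by Minkowski's inequality, since $\|W_s(2\theta)\|_{p/2}\le\|W_1(2\theta)\|_{p/2}$. ∎

**Proof of Theorem 1.** We claim that for every $\theta$ satisfying (1) and every $p\ge1$ with $\kappa(p\theta)<\infty$,
$$W_1(\theta)\in L^p\iff\int e_\theta^p1_{\{e_\theta>2\}}\,d\Pi<\infty.\tag{8}$$
Both sides hold when $p=1$ or $W(\theta)\equiv1$. Otherwise, necessity is Lemma 6(i), and sufficiency for $p<2$ is Lemma 6(ii).

For $p\in[2^n,2^{n+1})$, argue by induction on $n$. We have $e_{2\theta}\le e_\theta^2$ and $\Pi(e_\theta>\sqrt2)<\infty$. So the integral condition for $(\theta,p)$ implies the one for $(2\theta,p/2)$. Thus $W_1(2\theta)\in L^{p/2}$, and Lemma 6(iii) completes the induction. Now (3) and (8) show that statements 1 and 2 are equivalent.

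The integrand in (2) is at most $e_\theta^p1_{\{e_\theta>2\}}$, so statement 2 implies statement 3. For the converse, recall that $\Pi(e_\theta>2)<\infty$ and work on $\{e_\theta>2e\}$. If $e^{\theta x_1}\le e_\theta/2$, the integrand in (2) is at least $2^{1-p}e_\theta^p$. Otherwise $e_\theta^p\le2^pe^{p\theta x_1}1_{\{\theta x_1>1\}}$, which is integrable because $\kappa(p\theta)<\infty$. ∎

**Proof of Theorem 2.** Apply (4) to the skeleton. When $m(p)<\infty$, (8) for $(2\theta,p/2)$ identifies $\sum|T_i|^2\in L^{p/2}$ with the last condition of the theorem. Given that condition, Lemma 6(i) and (iii) identify $W_1\in L^p$ with $\nu_p<\infty$. ∎

We also record that **the continuous form of $(H_p)$ implies the discrete form for the skeleton**. Here $Q=W_1(p\theta)$, so we apply Lemma 6(ii) with real parameter $p\theta$ and $G(y)=y\log^k(e+y)$. Its first hypothesis is $(H_p)$. For the second, the many-to-one formula [4, Lemma 2.2] gives
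$$\mathbb E\sum G(|T_i|^p)=\mathbb E\log^k\big(e+e^{p\theta\xi_1-\kappa(p\theta)}\big),$$
where $\xi$ is a Lévy process with Lévy measure $\int\sum_ie^{p\theta x_i}\delta_{x_i}\,d\Pi$. By $(H_p)$ this measure integrates $y^k$ on $(1,\infty)$. Hence $\mathbb E(\xi_1^+)^k<\infty$ by [16, Theorem 25.3].

## 4. Supersolutions and random walks

From now on $m(1)>1$, and only the discrete model or the skeleton is used.

The function $U$ is nondecreasing and positive on $(0,\infty)$, and $U(x)/x^2$ is nonincreasing. The branching property gives $1-U=e^{-\varphi}(1-\mathcal TU)$. Therefore
$$\mathcal TU+\varphi\,(1-U)\le U\le\mathcal TU+\varphi.\tag{9}$$
Call $h\in\mathcal C$ a *supersolution* if $h\ge\mathcal Th$. Minima and dilations of supersolutions are supersolutions. The function $U$ is a supersolution if and only if $U(0+)=0$, that is, if and only if $A(1)<\infty$ a.s.

**Lemma 7.** *(i) If $U(x)\le Cx^p$ with $p\in[1,2]$, then $m(s)\le1$ for some $s\in[p,2]$.*

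*(ii) Let $\alpha\le2$ and $1<\beta<\alpha$. Every supersolution $h$ satisfies*
$$h(\lambda x)\le C\lambda^\beta h(x)\quad(0<\lambda,x\le1),\qquad h(x)\le Cx\quad(x>0).\tag{10}$$
*There is $t_0>0$ such that one constant $C$ works for all supersolutions with $h(1)\le t_0$.*

*Proof.* (i) The function $\rho(t)=-\log U(e^{-t})$ is nondecreasing and $2$-Lipschitz. Choose $t_n\to\infty$ with $\rho(t_n)/t_n\to s\in[p,2]$. Then for every real $r$,
$$\frac1{t_n}\int_0^{t_n}\big(\rho(t+r)-\rho(t)\big)\,dt\to sr.$$
Fix $N$ and let $J=\{i\le N:1/N\le|T_i|\le N\}$. We have
$$U(x)\ge\mathcal TU(x)\ge(1-U(Nx))^N\,\mathbb E\sum_{i\in J}U(x|T_i|).$$
So the bounded function $t\mapsto\mathbb E\sum_{i\in J}\exp\big(\rho(t)-\rho(t-\log|T_i|)\big)$ has upper limit at most $1$ as $t\to\infty$. Average it over $[0,t_n]$. Jensen's inequality and Fatou's lemma give $\mathbb E\sum_{i\in J}|T_i|^s\le1$. Let $N\to\infty$.

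(ii) We have $m(\beta)>1$, and $d=-m'(\beta)/m(\beta)>0$ by convexity. Choose $\delta>0$ with $2\beta\delta<\log m(\beta)$. Put $\lambda_0=e^{-n(d+\delta)}$ and $N=\#\{|u|=n:\ell_u\ge\lambda_0\}$.

The probability measure $m(\beta)^{-1}\mathbb E\sum|T_i|^\beta\delta_{-\log|T_i|}$ has mean $d$. By the weak law of large numbers, for a fixed large $n$,
$$\mathbb EN\ge\tfrac12m(\beta)^ne^{\beta n(d-\delta)}>\lambda_0^{-\beta}.$$
So there is $t_0>0$ with $\mathbb E[1-(1-t)^N]\ge\lambda_0^{-\beta}t$ for $t\le t_0$. Whenever $h(x)\le t_0$,
$$h(x)\ge\mathcal T^nh(x)\ge\mathbb E\big[1-(1-h(\lambda_0x))^N\big]\ge\lambda_0^{-\beta}h(\lambda_0x).$$
If $h(1)\le t_0$, iteration gives (10) with $C=\lambda_0^{-\beta}$. In general, apply this to $h(x_0\,\cdot)$ with $x_0$ small, and use $h(x_0x)\le h(x)\le x_0^{-3}h(x_0x)$. ∎

Proposition 5 and Lemma 7(i) with $p=1$ prove the assertion of Theorem 3 for $\alpha=\infty$. **Henceforth $\alpha\le2$.**

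Fix $p\in[\alpha,2]$ with $m(p)=1$. Under $\widehat{\mathbb P}$, let $S_0=0$ and let the pairs $(S_n-S_{n-1},Y_n)$ be i.i.d. with
$$\widehat{\mathbb E}F(S_1,Y_1)=\mathbb E\sum_i|T_i|^pF\Big(-\log|T_i|,\ \sum_j|T_j|\Big).$$
The many-to-one formula reads
$$\mathbb E\sum_{|u|=n}\ell_u^p\,F\big((-\log\ell_{u|j})_{j\le n}\big)=\widehat{\mathbb E}F\big((S_j)_{j\le n}\big).$$
We have $\widehat{\mathbb E}S_1=-\mu(p)$ and $\widehat{\mathbb E}e^{(p-1)S_1}=m(1)\in(1,\infty)$. So $S_1\not\equiv0$, and $S_1$ has an exponentially small right tail.

Let $V^+$ and $V^-$ be the renewal measures on $[0,\infty)$ of the weak ascending and the strict descending ladder heights, taken in absolute value. We use the following standard facts [8, Chapters XI–XII].

- Both measures give uniformly bounded mass to unit intervals.
- $V^-$ is finite if $\mu(p)<0$, and $V^+$ is finite if $\mu(p)>0$.
- By duality, $V^+=\sum_n\widehat{\mathbb P}(S_n\in\cdot\,,\ \min_{j\le n}S_j\ge0)$.

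Splitting a path at its first minimum gives, for $a\ge0$,
$$\sum_n\widehat{\mathbb E}\big[F(S_n);\min_{j\le n}S_j\ge-a\big]=\int_{[0,a]}V^-(dr)\int V^+(ds)\,F(s-r).\tag{11}$$
Hence, uniformly over intervals $I$ of a given length,
$$\sum_n\widehat{\mathbb P}\big(S_n\in I,\ \min_{j\le n}S_j\ge-a\big)\le CV^-([0,a])\le C(1+a).\tag{12}$$
The bound $C(1+a)$ also holds for the walk $-S$.

Put
$$g(a)=e^{pa}\varphi(e^{-a}),\qquad\Gamma(a)=\int_a^\infty g,\qquad H(a)=e^{pa}U(e^{-a}).$$
The function $\log g$ is Lipschitz, and
$$\Gamma(0)=\int_0^1\frac{\varphi(x)}{x^{p+1}}dx,\qquad\int_0^\infty\Gamma=\int_0^1\frac{\varphi(x)\log(1/x)}{x^{p+1}}dx,\qquad\int_0^\infty H=\int_0^1\frac{U(x)}{x^{p+1}}dx.\tag{13}$$

**Lemma 8.** *If $\Gamma(0)<\infty$, then $A(1)<\infty$ a.s. If $\mu(p)<0$ and $\int_0^\infty\Gamma<\infty$, then $\int_0^\infty H<\infty$.*

*Proof.* Let $\ell^*=\sup_u\ell_u$. On $\{\ell^*\le e^a\}$, all ancestral weights are at most $e^a$. So the many-to-one formula and (11) give
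$$H(a)\le e^{pa}\mathbb P(\ell^*>e^a)+C\int_{[0,a]}\Gamma(a-r)\,V^-(dr).$$
The first term is at most $1$, by Doob's inequality for $\sum_{|u|=n}\ell_u^p$. If $\Gamma(0)<\infty$, then $H(a)\le C(1+a)$, so $U(0+)=0$.

Next, $(\ell^*)^p$ is at most the sum of $\ell_u^p$ over vertices whose weight strictly exceeds those of all their strict ancestors. Thus $\mathbb E(\ell^*)^p\le V^-([0,\infty))$. Integrating the displayed bound proves the second claim. ∎

The same proof works with $\varphi$ replaced by $1\wedge x^3$. Hence
$$A_0(x):=\sum_u\big(1\wedge(x\ell_u)^3\big)<\infty\quad\text{a.s.}\tag{14}$$
In particular, for each $y>0$ only finitely many $\ell_u$ exceed $y$.

## 5. Proof of Theorem 3(a)

The existence result in [1] assumes finitely many children or an $x\log x$ condition, so we construct $v$ directly.

**Lemma 9.** *There is $v\in\mathcal C$ with $\mathcal Tv=v$.*

*Proof.* Let $U_\delta(x)=1-\mathbb Ee^{-\delta A_0(x)}$. By (14), $U_\delta\in\mathcal C$. As in (9), $0\le U_\delta-\mathcal TU_\delta\le\delta$. Also $U_\delta(\infty)$ is at least the survival probability, which is positive.

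Fix $t_1\in(0,t_0]$ below that probability. By continuity, some dilation $v_\delta$ of $U_\delta$ has $v_\delta(1)=t_1$. The functions $\log v_\delta$ are $3$-Lipschitz in $\log x$, and $v_\delta(x)\le Cx$ uniformly in $\delta$ by Lemma 7(ii). So $v_\delta\to v\in\mathcal C$ pointwise along some sequence $\delta\to0$. Finally,
$$|\mathcal Tv_\delta(x)-\mathcal Tv(x)|\le\mathbb E\sum_i|v_\delta-v|(x|T_i|)\to0$$
by dominated convergence, since $m(1)<\infty$. ∎

In this section $S$ is the walk for $p=\alpha$. Let $Z$ be the Markov chain with kernel $K$, with law $\mathbf P_x$ when $Z_0=x$. Let $\pi_u(x)$ be the product of $1-v(x\ell_w)$ over the elder siblings $w$ of $u$ and of its ancestors. Iterating $K$ gives
$$\mathbf E_xF(Z_0,\dots,Z_n)=\frac1{v(x)}\mathbb E\sum_{|u|=n}\pi_u(x)\,v(x\ell_u)\,F(x\ell_{u|0},\dots,x\ell_u).\tag{15}$$

**Lemma 10.** *There is $\varepsilon\in(0,1)$ such that $\mathbf P_1(Z\text{ visits }[\varepsilon y,y])\ge1/2$ for all $y\in(0,1]$. If $\mu(\alpha)<0$, then $\sup_y\mathcal G((y,ey])<\infty$.*

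*Proof.* Let $\tau=\inf\{n:Z_n\le y\}$ and $I_j=(ye^j,ye^{j+1}]$ for $j\ge0$. For $x\in I_j$, use (15), $\pi_u\le1$, the many-to-one formula and (12) for $-S$:
$$\mathbf E_x\#\{n<\tau:Z_n\in I_j\}\le C\sum_n\widehat{\mathbb P}\big(|S_n|\le1,\ \max_{i\le n}S_i\le j+1\big)\le C(1+j).$$
If $\mu(\alpha)<0$, then $S$ is transient. The same calculation without $\tau$ then proves the second claim.

Since $m(\alpha)=1$, the process $Z_n^\alpha/v(Z_n)$ is a supermartingale. Hence $\mathbf P_1(\sup Z_n\ge b)\le b^{-\alpha}/v(1)$, and
$$\mathbf E_1\#\{n<\tau:Z_n\in I_j\}\le C(1+j)\,(1\vee ye^j)^{-\alpha}.$$
These two bounds imply $\tau<\infty$ a.s.

Fix $\beta\in(1,\alpha)$. For $x\in I_j$, two applications of (10) give
$$\begin{aligned}\mathbf P_x(Z_1<\varepsilon y)&\le C\frac{v(y)}{v(x)}\,\mathbb E\sum_i\Big(\frac{x|T_i|}y\Big)^\beta1_{\{x|T_i|<\varepsilon y\}}\\&\le C\Big(\frac y{1\wedge x}\Big)^\beta\varepsilon^{\beta-1}\,\frac xy\,m(1)\ \le\ C\varepsilon^{\beta-1}e^{-j(\beta-1)}(1\vee ye^j)^\beta.\end{aligned}$$
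Therefore $\mathbf P_1(Z_\tau<\varepsilon y)\le C\varepsilon^{\beta-1}\sum_j(1+j)e^{-j(\beta-1)}$, uniformly in $y$. Take $\varepsilon$ small. ∎

**$L^1$-boundedness implies (5).** By Proposition 5, $U$ is a supersolution. For any $0\le h\le v$, telescoping the product gives
$$\mathcal Th\ge v\,K(h/v).\tag{16}$$
Choose $c\in(0,1)$ with $U(c)<v(1)/2$, and let $h=v\wedge U(c\,\cdot)$. By (16), $(h/v)(Z_n)$ is a nonnegative supermartingale under $\mathbf P_1$, starting below $1/2$.

By Lemma 10 and optional stopping, $h$ cannot equal $v$ on all of $[\varepsilon y,y]$ for any $y\le1$. So $U(cx)<v(x)$ for some $x$ in that interval. Monotonicity yields
$$U(c\varepsilon y)\le v(y),\qquad0<y\le1.$$
Now put $h_1=v\wedge U(c\varepsilon\,\cdot)$. It is a supersolution, and on $(0,1]$ it equals $U(c\varepsilon\,\cdot)\le1/2$. With $c'=(c\varepsilon)^2/2$, (9) and (16) give
$$h_1/v\ge c'(\varphi/v)1_{(0,1]}+K(h_1/v).$$
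Iterating this inequality shows that the integral in (5) is at most $1/c'$.

**(5) implies $L^p$-convergence for $p<\alpha$.** Let $\Theta(x)$ be the limit of the bounded martingale $\prod_{|u|=n}(1-v(x\ell_u))$. By (14), $\max_{|u|=n}\ell_u\to0$, so
$$-\log\Theta(x)=\lim_n\sum_{|u|=n}v(x\ell_u).$$
For $x\le1$ we have $v(\ell)\le x^{-3}v(x\ell)$. Thus
$$\mathbb P(\Theta(1)=0)\le\mathbb P(\Theta(x)=0)\le1-\mathbb E\Theta(x)=v(x).$$
Letting $x\to0$ shows that $\Theta(1)>0$ a.s.

Condition on the reproductions of the strict ancestors of $u$. The conditional mean of $\Theta(1)$ is then the product of $1-v(\ell_w)$ over $w=u$ and all siblings $w$ of $u$ and of its ancestors. This is at most $\pi_u(1)$. By (15),
$$\mathbb E\Big[\Theta(1)\sum_u\varphi(\ell_u)1_{\{\ell_u\le1\}}\Big]\le v(1)\int_{(0,1]}\frac\varphi v\,d\mathcal G<\infty.$$
Only finitely many $\ell_u$ exceed $1$, so $A(1)<\infty$ a.s. Hence $U$ is a supersolution, and (10) gives $U(x)\le C_\beta x^\beta$ for every $\beta\in(1,\alpha)$. Proposition 5 now gives $L^p$-convergence for all $p\in(1,\alpha)$, and hence for $p=1$.

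The remaining implications are trivial. If $\mu(\alpha)<0$, Lemma 10 gives $\mathcal G([\varepsilon y,y])\asymp1$ for $y\le1$. Since $\varphi/v$ varies by a bounded factor on each such interval, $\mathcal G$ may be replaced by $dx/x$. ∎

## 6. Proof of Theorem 3(b)–(d)

**Sufficiency in (b) and (d).** Combine (6), (13) and Lemma 8. For (b) this gives $A(1)<\infty$ a.s., which suffices as just shown. For (d), apply Proposition 5.

**Part (c).** We have $U(x)\le\mathbb E\sum_u(1\wedge\varphi(x\ell_u))$. Hence
$$\int_0^1\frac{U(x)}{x^{p+1}}dx\le\sum_{n\ge0}m(p)^n\int_0^\infty\frac{1\wedge\varphi(x)}{x^{p+1}}dx,$$
which proves sufficiency.

Conversely, suppose the left side is finite. Then $U\ge1-e^{-\varphi}$ and (6) give $\nu_p<\infty$. Monotonicity gives $U(x)\le Cx^p$, so $m(s)\le1$ for some $s\ge p$ by Lemma 7(i). Since $m(\alpha)=1$, convexity yields $m(p)\le1$, and $m(p)\ne1$ by assumption.

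**A lower bound for $H$.** It remains to prove necessity in (b) and (d). Assume that $W$ is bounded in $L^1$, that $m(p)=1$, and that $(H_p)$ holds. With $Q=\sum|T_i|^p$ and $Y=\sum|T_i|$, distinguish the cases $Y\le Q^2$ and $Y>Q^2$. This gives
$$\widehat{\mathbb E}\log_+^kY_1=\mathbb E\,Q\log_+^kY\le2^k\,\mathbb E\,Q\log_+^kQ+C\,\mathbb EY<\infty.\tag{17}$$
By Proposition 5, $U(x)\le C_0x$. Put $\chi(a,y)=1\wedge C_0e^{-a}y$. For a measure $V$ on $[0,\infty)$ and $d\ge0$,
$$V([0,s])\le C(1+s)^d\text{ for all }s\quad\Longrightarrow\quad\int\chi(s,y)\,V(ds)\le C'(1+\log_+y)^d.\tag{18}$$

Choose $a_0\ge0$ with $U(e^{-a_0})\le1/2$. Telescope $\mathcal TU$ in (9) and use $\prod_{j<i}(1-U(e^{-a}|T_j|))\ge1-\chi(a,Y)$. For all real $a$ we get
$$H(a)\ge\tfrac12g(a)1_{\{a\ge a_0\}}+\widehat{\mathbb E}\big[H(a+S_1)(1-\chi(a,Y_1))\big].$$
Put $D_n(a)=\sum_{j=1}^n\chi(a+S_{j-1},Y_j)$, which is nonincreasing in $a$. Iteration gives
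$$H(a)\ge\tfrac12\sum_{n\ge0}\widehat{\mathbb E}\big[g(a+S_n)1_{\{a+S_n\ge a_0\}}(1-D_n(a))_+\big].\tag{19}$$

**The case $p=\alpha$.** Here $\widehat{\mathbb E}S_1\ge0$, so the weak ascending ladder height is proper. By duality, its tail at $x$ is
$$\int\widehat{\mathbb P}(S_1>x+r)\,V^-(dr)\le Ce^{-(\alpha-1)x}.$$
It therefore has finite mean. By the renewal theorem there are $d,c_0>0$ such that $V^+(I)\ge c_0$ for every $I=[r,r+d)$ with $r\ge0$.

Also $V^-([0,s])\le C(1+s)^{k-1}$. Apply the Markov property at time $j$, and then (12), to the $j$th term of $D_n(a)$:
$$\sum_n\widehat{\mathbb E}\big[D_n(a);\,S_n\in I,\ \min_{i\le n}S_i\ge0\big]\le C\int\widehat{\mathbb E}\big[\chi(a+s,Y_1)(1+s+S_1^+)^{k-1}\big]V^+(ds).$$
At $a=0$ the right side is finite, by (17), (18) and, when $k=2$, the Cauchy–Schwarz inequality with $\widehat{\mathbb E}(S_1^+)^2<\infty$. By dominated convergence it is at most $c_0/2$ for large $a$, uniformly in $I$. For such $a$,
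$$\sum_n\widehat{\mathbb E}\big[(1-D_n(a))_+;\,S_n\in I\big]\ge c_0/2.$$
Use this in (19) for $I=[id,(i+1)d)$, $i\ge0$. Since $\log g$ is Lipschitz,
$$H(a)\ge c\,\Gamma(a)\quad\text{for all large }a.\tag{20}$$
In particular $\Gamma(0)<\infty$. As $\varphi(x)\ge\varphi(1)x^2$ on $(0,1]$, this forces $\alpha<2$. Then (6) gives $\nu_\alpha<\infty$, which proves (b).

If $W$ converges in $L^\alpha$, then (20) gives $\int_0^\infty\Gamma<\infty$. By (6) and (13), this is the logarithmic moment condition in (d). By convexity, $m(p)=1$ and $\mu(p)<0$ force $p=\alpha$. So (d) is proved when $\mu(p)<0$.

**The case $\mu(p)\ge0$.** We show that $\int_0^\infty H=\infty$, which excludes $L^p$-convergence. The strict descending ladder epochs $0=\tau_0<\tau_1<\cdots$ are all finite.

Fix $b\ge a_0$ and integrate (19). Keep only $n=\tau_j$ and those $a$ with $a+S_{\tau_j}\in[b,b+1]$. This gives
$$\int_b^\infty H\ge\frac12\Big(\int_b^{b+1}g\Big)\sum_{j\ge0}\widehat{\mathbb E}\big(1-D_{\tau_j}(b-S_{\tau_j})\big)_+.\tag{21}$$
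For $i\le j$ and $\tau_{i-1}<n\le\tau_i$,
$$S_{n-1}-S_{\tau_j}\ge(S_{n-1}-S_{\tau_{i-1}})+(S_{\tau_i}-S_{\tau_j}).$$
The last bracket is independent of the marked path up to time $\tau_i$, and it has the law of $-S_{\tau_{j-i}}$. The mean occupation measure of the first bracket is $V^+$, and $Y_n$ is independent of the past. Summing over $n$ and $i$ gives
$$\widehat{\mathbb E}D_{\tau_j}(b-S_{\tau_j})\le\int\widehat{\mathbb E}\chi(b+s,Y_1)\,(V^+*V^-)(ds).$$
We have $(V^+*V^-)([0,s])\le C(1+s)^k$, because $V^+$ is finite when $\mu(p)>0$. By (17), (18) and dominated convergence, the last integral is at most $1/2$ for large $b$. Every term of the series in (21) is then at least $1/2$, so the series diverges. This completes the proof of Theorem 3. ∎
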